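# A short proof of the $\mathcal A_\infty$ criterion for the maximal operator on variable Lebesgue spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $1<p_-\le p_+<\infty$. Lerner proved that the Hardy–Littlewood maximal operator is bounded on $L^{p(\cdot)}(\mathbb R^n)$ if and only if both $p$ and $p'$ satisfy the condition $\mathcal A_\infty$. We give a short direct proof that uses only textbook real analysis. Diening's duality theorem, which was an input to the earlier proof, becomes a corollary, and so does his averaging criterion.

## 1. Introduction

Throughout, $p$ is a measurable function on $\mathbb R^n$ with
$$1<p_-:=\operatorname{ess\,inf}p\le p_+:=\operatorname{ess\,sup}p<\infty .$$
The conjugate exponent $p'=p/(p-1)$ satisfies the same assumption. The space $L^{p(\cdot)}$ is defined by
$$\rho(f)=\int_{\mathbb R^n}|f(x)|^{p(x)}\,dx,\qquad \|f\|=\|f\|_{p(\cdot)}=\inf\{t>0:\rho(f/t)\le1\}.$$
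Cubes are open, with sides parallel to the axes, and null sets are ignored. For a cube $Q$ and a family $\mathcal F$ of pairwise disjoint cubes, put
$$\langle f\rangle_Q=\frac1{|Q|}\int_Qf,\qquad Mf(x)=\sup_{Q\ni x}\langle|f|\rangle_Q,\qquad T_{\mathcal F}f=\sum_{Q\in\mathcal F}\langle f\rangle_Q\chi_Q .$$

Following [L3], we write $p\in\mathcal A_\infty$ if there are $\lambda\in(0,1)$ and $A>1$ such that
$$\Big\|\sum_{Q\in\mathcal F}t_Q\chi_Q\Big\|\le A\,\Big\|\sum_{Q\in\mathcal F}t_Q\chi_{E_Q}\Big\|\tag{1}$$
for all disjoint families $\mathcal F$, all $t_Q\ge0$, and all measurable $E_Q\subset Q$ with $|E_Q|\ge\lambda|Q|$.

**Theorem.** *The following are equivalent.*

(i) *$M$ is bounded on $L^{p(\cdot)}$.*

(ii) *The operators $T_{\mathcal F}$ are bounded on $L^{p(\cdot)}$, uniformly in $\mathcal F$.*

(iii) *$p\in\mathcal A_\infty$ and $p'\in\mathcal A_\infty$.*

Since (iii) is symmetric, the Theorem contains the *duality theorem*: $M$ is bounded on $L^{p(\cdot)}$ if and only if it is bounded on $L^{p'(\cdot)}$.

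### Previous results

The equivalence (i)⇔(ii) and the duality theorem are due to Diening [D]. The equivalence (i)⇔(iii) is the main theorem of Lerner's paper [L3]. The implications (i)⇒(ii)⇒(iii) are elementary. Lerner's proof of (iii)⇒(i) has three parts.

1. The condition $\mathcal A_\infty$ implies that a median maximal operator is bounded. This uses a reverse Hölder inequality, further lemmas from [L1] that produce a modular estimate with an error term, the Besicovitch–Morse covering theorem, and an absorption argument.
2. A criterion for Banach function spaces [L2] passes from the median maximal operator to $M$.
3. The hypothesis of that criterion is verified by the duality theorem.

The duality theorem has other proofs [L1, L4], and Shalukhina [S] recently gave a shorter proof of (ii)⇒(i). These can be used in the third part, but the first two parts remain. I know of no other proof of (iii)⇒(i). Further characterizations of (i) appear in [GOR] and [L5], and the latter uses (iii)⇒(i) as a black box.

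### What is new

The statement is known. The contribution is a direct, self-contained proof of (iii)⇒(i). It needs no median maximal operator, no abstract criterion and no duality theorem. Of the results listed above it keeps only the reverse Hölder inequality, which we prove in full.

We first show that one may take $\lambda=1/2$ in (1). A single median of $p$ on each cube then serves both $p$ and $p'$. The main step, Lemma 3, obtains from $\mathcal A_\infty$ one integrable function $h$ that controls the errors on all cubes and at all heights. A Calderón–Zygmund decomposition finishes the proof.

Several ideas come from earlier work.

- Lemma 1 is a growth argument of the Krylov–Safonov "ink spot" type. A related iteration is used in [L2].
- Lemma 2 follows Diening's reverse Hölder argument [D], as presented in [L1, S]. The use of a threshold on each cube, improved by the reverse Hölder exponent, also goes back to [D, L1].
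- The functions $w_{Q,s}$ below (with means in place of medians), their convexity in $\log s$, and a packing estimate for fixed $s$ appear in [L5]. There the packing estimate is deduced from (i).
- Jensen-type inequalities with an error term, like (8) below, are used in [DHHR, §4.2], [S] and [GOR]. The integrable error in [GOR] is either assumed or constructed from the boundedness of $M$.

## 2. Standard facts

**Norm and modular.** Since $\rho(f/\|f\|)=1$ for $0\ne f\in L^{p(\cdot)}$, we have
$$\min(\|f\|,\|f\|^{p_+})\le\rho(f)\le\max(\|f\|,\|f\|^{p_+}).\tag{2}$$
Consequently, if $f$ and $g$ have disjoint supports, then
$$\|f\|^{p_+}+\|g\|^{p_+}\le\|f+g\|^{p_+}.\tag{3}$$
Indeed, we may assume $\|f+g\|=1$, and then the left side is at most $\rho(f)+\rho(g)=1$.

For the elementary implication (ii)⇒(iii) we also use the norm conjugate formula [DHHR, Corollary 3.2.14]:
$$\tfrac12\|g\|_{p'(\cdot)}\le\sup_{\|f\|_{p(\cdot)}\le1}\int|fg|\le2\|g\|_{p'(\cdot)}.\tag{4}$$

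**Vitali's lemma.** If the union of a family of cubes has measure greater than $c$, then some finite disjoint subfamily has total measure greater than $3^{-n}c$.

**Calderón–Zygmund decomposition** (see [GR, Chapter II]). Fix $a=2^{n+1}$. Let $X$ be a cube or $\mathbb R^n$, let $0\le u\in L^1(X)$, and let $\alpha>0$. If $X$ is a cube, assume $\alpha\ge\langle u\rangle_X$. The *stopping cubes at height $\alpha$* are the maximal dyadic subcubes $P$ of $X$ with $\langle u\rangle_P\ge\alpha$. They are disjoint and satisfy $\langle u\rangle_P\le2^n\alpha$. Their union $\Omega(\alpha)$ decreases as $\alpha$ increases, and:

- (CZ1) $u\le\alpha$ a.e. on $X\setminus\Omega(\alpha)$.
- (CZ2) $|P\setminus\Omega(a\alpha)|\ge|P|/2$ for each stopping cube $P$ at height $\alpha$.
- (CZ3) If $X=\mathbb R^n$, the concentric triples $3P$ of these cubes cover $\{Mu>4^n\alpha\}$.

## 3. Three lemmas

In this section we assume $p\in\mathcal A_\infty$.

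**Lemma 1.** *Inequality (1) holds with $\lambda=1/2$, possibly with a larger constant.*

*Proof.* Let $\varphi=\sum_{Q\in\mathcal F}t_Q\chi_Q$, and let $E$ be a measurable set with $|E\cap Q|\ge|Q|/2$ for all $Q\in\mathcal F$. We select disjoint subcubes of each $Q\in\mathcal F$ as follows.

If $|E\cap Q|\ge\lambda|Q|$, select $Q$ itself. Otherwise, by Lebesgue's density theorem, almost every point of $E\cap Q$ lies in a subcube of $Q$ in which $E$ has density greater than $\lambda$. Enlarging this subcube continuously to $Q$, we find that the point lies in a cube $P\subset Q$ with $|E\cap P|=\lambda|P|$. By Vitali's lemma, select disjoint cubes of this kind with total measure at least $4^{-n}|E\cap Q|$.

Let $E'$ be the union of $E$ and all the selected cubes. Since $\varphi$ is constant on each selected cube, (1) and the triangle inequality give
$$\|\varphi\chi_{E'}\|\le(1+A)\|\varphi\chi_E\|.$$
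For each $Q\in\mathcal F$, either $Q\subset E'$ or $|E'\cap Q|\ge(1+c)|E\cap Q|$, where $c=4^{-n}(1-\lambda)$. Fix $m$ with $(1+c)^m>2$. After $m$ repetitions of the step $E\mapsto E'$, the set contains every $Q\in\mathcal F$. Hence $\|\varphi\|\le(1+A)^m\|\varphi\chi_E\|$. ∎

From now on $A$ denotes the constant for $\lambda=1/2$. For each cube $Q$ fix any *median* $p_Q$ of $p$ on $Q$. This means that each of the sets $\{p\le p_Q\}$ and $\{p\ge p_Q\}$ occupies at least half of $Q$. For $s>0$ put
$$w_{Q,s}(x)=s^{\,p(x)/p_Q-1}.$$
Then
$$(s^{1/p_Q})^{p(x)}=s\,w_{Q,s}(x),\qquad\text{and}\qquad w_{Q,s}\le1\ \text{ on at least half of }Q.\tag{5}$$

**Lemma 2.** *There are $R,K>1$ such that, for every $s>0$ and every finite disjoint family $\mathcal F$,*
$$s\sum_{Q\in\mathcal F}|Q|\le2\quad\Longrightarrow\quad s\sum_{Q\in\mathcal F}|Q|\,\langle w_{Q,s}^R\rangle_Q^{1/R}\le K .$$

*Proof.* Let $\varphi=\sum_{Q\in\mathcal F}s^{1/p_Q}\chi_Q$ and $u=\varphi^{p}$, so that $u=s\,w_{Q,s}$ on $Q$. By (5), the set $E=\{u\le s\}$ occupies at least half of each $Q$. Also $\rho(\varphi\chi_E)\le s\sum|Q|\le2$. So (2) and Lemma 1 give $\|\varphi\|\le2A$.

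For $k\ge0$, let $\Omega_k$ be the union, over $Q\in\mathcal F$, of the stopping cubes of $u$ in $Q$ at height $a^k\langle u\rangle_Q$. Then $\Omega_0=\bigcup_{Q\in\mathcal F}Q$, and $\Omega_k$ is empty for large $k$ because $u$ is bounded. By (CZ2) and Lemma 1,
$$\|\varphi\chi_{\Omega_k}\|\le A\|\varphi\chi_{\Omega_k\setminus\Omega_{k+1}}\|.$$
Hence (3) gives $\|\varphi\chi_{\Omega_{k+1}}\|\le\gamma\|\varphi\chi_{\Omega_k}\|$, where $\gamma=(1-A^{-p_+})^{1/p_+}<1$. Thus $\|\varphi\chi_{\Omega_k}\|\le2A\gamma^k$, and by (2),
$$\int_{\Omega_k}u\le(2A)^{p_+}\gamma^k .$$

Choose $R>1$ with $a^{R-1}\gamma<1$. By Hölder's inequality, $\langle u\rangle_Q\le\langle u^R\rangle_Q^{1/R}$. By (CZ1), $u\le a^{k+1}\langle u\rangle_Q$ on $Q\setminus\Omega_{k+1}$. Therefore
$$\sum_{Q\in\mathcal F}|Q|\langle u^R\rangle_Q^{1/R}\le\sum_{Q\in\mathcal F}\int_Q u\,\Big(\frac{u}{\langle u\rangle_Q}\Big)^{R-1}\le(2A)^{p_+}\sum_{k\ge0}a^{(k+1)(R-1)}\gamma^k=:K.\qquad∎$$

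**Lemma 3.** *There are $r,L>1$ and an integrable function $h:\mathbb R^n\to[0,1]$ such that, for every cube $Q$ and every $s>0$,*
$$\inf_Qh\le s\le\max(1,1/|Q|)\quad\Longrightarrow\quad\langle w_{Q,s}^{\,r}\rangle_Q\le L .$$

*Proof.* With $R,K$ from Lemma 2, let
$$I_Q=\{s>0:\langle w_{Q,s}^R\rangle_Q\le K^R\}.$$
The average $\langle w_{Q,s}^R\rangle_Q$ is a finite convex function of $\log s$. So $I_Q$ is an interval, closed in $(0,\infty)$. It contains $1$, since $w_{Q,1}=1$. It contains $1/|Q|$, by Lemma 2 with $\mathcal F=\{Q\}$. Define
$$g(x)=\sup_{Q\ni x}\,\inf I_Q\in[0,1].$$

We claim that $|\{g>s\}|\le3^n/s$ for all $s>0$. The set $\{g>s\}$ is the union of the cubes with $\inf I_Q>s$, so it is open. Each of these cubes satisfies
$$s|Q|<1\qquad\text{and}\qquad\langle w_{Q,s}^R\rangle_Q^{1/R}>K .$$
If the claim failed, Vitali's lemma would give a finite disjoint family of them with $s\sum|Q|>1$. Since each $s|Q|<1$, some subfamily would satisfy $1<s\sum|Q|\le2$. For this subfamily $s\sum|Q|\langle w_{Q,s}^R\rangle_Q^{1/R}>K$, contradicting Lemma 2.

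Now put $r=\sqrt R$, $L=K^R$ and $h=g^r$. By the claim,
$$\int h=r\int_0^1s^{r-1}|\{g>s\}|\,ds\le\frac{3^nr}{r-1}.$$
If $s>0$ and $\inf_Qh\le s\le\max(1,1/|Q|)$, then
$$\inf I_Q\le\inf_Qg\le s^{1/r}\le\max(1,1/|Q|),$$
so $s^{1/r}\in I_Q$. Since $w_{Q,s^{1/r}}^{R}=w_{Q,s}^{\,r}$, this is the required inequality. ∎

## 4. Proof of the Theorem

**(i)⇒(ii).** We have $|T_{\mathcal F}f|\le Mf$.

**(ii)⇒(iii).** For $f,g\ge0$ we have $\int g\,T_{\mathcal F}f=\int f\,T_{\mathcal F}g$. So by (4) the operators $T_{\mathcal F}$ are also uniformly bounded on $L^{p'(\cdot)}$. If $|E_Q|\ge|Q|/2$, then $\sum t_Q\chi_Q\le2\,T_{\mathcal F}\big(\sum t_Q\chi_{E_Q}\big)$. This gives (1) for both exponents.

**(iii)⇒(i).** Below, $C$ denotes constants that depend only on $n$, $p_\pm$ and the constants in (iii).

The conjugate $p_Q'$ of the number $p_Q$ is a median of $p'$ on $Q$. Put $\sigma_{Q,s}(x)=s^{\,p'(x)/p_Q'-1}$. Apply Lemma 3 to $p$ and to $p'$, and take the smaller $r$, the larger $L$, and the maximum of the two functions $h$. By Hölder's inequality, for $s>0$,
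$$\inf_Qh\le s\le\max(1,1/|Q|)\quad\Longrightarrow\quad\langle w_{Q,s}\rangle_Q\le L\ \text{ and }\ \langle\sigma_{Q,s}^{\,r}\rangle_Q\le L.\tag{6}$$

Define $\theta\in(0,1)$ by $1/\theta=1+(p_--1)(1-1/r)$. Then $\frac1{\theta p}+\frac1{rp'}\le1$ a.e. Hence, for $y,z\ge0$,
$$y^{1/p}z^{1/p'}\le\max(1,y^\theta,z^r)^{\frac1{\theta p}+\frac1{rp'}}\le1+y^\theta+z^r.\tag{7}$$

By homogeneity and monotone convergence, it suffices to prove $\rho(Mf)\le C$ for bounded, compactly supported $f\ge0$ with $\rho(f)\le1$. Put
$$H=h+\big(M(f^{\theta p})\big)^{1/\theta}.$$
The classical maximal theorem in $L^{1/\theta}$ gives $\int H\le\int h+C\rho(f)\le C$.

*Step 1: one cube.* We show that every cube $Q$ satisfies
$$\int_Q\langle f\rangle_Q^{\,p(x)}\,dx\le C\,|Q|\inf_QH.\tag{8}$$
We may assume $\langle f\rangle_Q>0$. Let
$$s=\max\Big(\inf_Qh,\ \langle f^{\theta p}\rangle_Q^{1/\theta}\Big),$$
so that $0<s\le\inf_QH$. Since $h\le1$ and $\langle f^{\theta p}\rangle_Q^{1/\theta}\le\langle f^p\rangle_Q\le1/|Q|$, we may use (6) for this $s$. By (7),
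$$s^{-1/p_Q}f=(f^p/s)^{1/p}\,\sigma_{Q,s}^{1/p'}\le1+s^{-\theta}f^{\theta p}+\sigma_{Q,s}^{\,r}.$$
Averaging over $Q$ gives $\langle f\rangle_Q\le(2+L)s^{1/p_Q}$. Hence, by (5) and (6),
$$\int_Q\langle f\rangle_Q^{\,p(x)}\,dx\le(2+L)^{p_+}\,s\int_Qw_{Q,s}\le(2+L)^{p_+}L\,s\,|Q|,$$
which proves (8).

*Step 2: summation.* For $k\in\mathbb Z$, let $\mathcal C_k$ be the family of stopping cubes of $f$ in $\mathbb R^n$ at height $a^k$, and let $\Omega_k$ be their union. Suppose $4^na^k<Mf(x)\le4^na^{k+1}$. By (CZ3), $x\in3P$ for some $P\in\mathcal C_k$, and
$$Mf(x)\le4^na\langle f\rangle_P\le12^na\langle f\rangle_{3P}.$$
Applying (8) to the cubes $3P$, and then (CZ2), we obtain
$$\rho(Mf)\le C\sum_k\sum_{P\in\mathcal C_k}\int_{3P}\langle f\rangle_{3P}^{\,p(x)}\,dx\le C\sum_k\sum_{P\in\mathcal C_k}|P|\inf_PH\le C\sum_k\int_{\Omega_k\setminus\Omega_{k+1}}H\le C\int H\le C.$$
This completes the proof. ∎
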